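\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{teo}{Theorem}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\m}{\mathfrak m}
\newcommand{\e}{\mathrm e}
\newcommand{\supp}{\operatorname{supp}}
\begin{document}
\title{Limit Theorems for Products of Random Variables\\ on Unipotent $p$-Adic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find all full limit distributions for normalized and centered products of independent identically distributed random variables on a unipotent $p$-adic group, or on a vector space over a non-Archimedean local field. If consecutive numbers of factors have bounded ratios, the limits are exactly the translates of semistable distributions. Nothing is assumed about the factors or the normalizing automorphisms. We also give a criterion for attraction, and prove that a distribution on any $p$-adic Lie group has at most one semistable embedding.
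\end{abstract}

\section{Introduction}

Kochubei [K] studied the weak limits of sums $B_n^{-1}(X_1+\cdots+X_{k(n)})$ of independent identically distributed random variables in $Q_p$. Put $\rho_n=k(n)/k(n+1)$. His main theorem assumes that $|B_n|_p\to\infty$, $B_n/B_{n+1}\to\gamma_0\ne0$, $\rho_n\to\beta\in(0,1)$, and that the summands are symmetric. It states that the limit has a L\'evy measure with $\Phi(M)=\beta\Phi(\gamma_0M)$. He left aside non-symmetric summands and centering, and noted an obstacle: a distribution on $Q_p$ may have several L\'evy measures.

Yasuda [Y1], [Y2], [Y3] characterized semistable laws and processes on local fields as limits of scaled sums, including asymmetric ones. For non-commutative groups see [DS], [S1], [T] and the monograph [HS]. The work closest to ours is that of Shah [S2]. She compared the semistable measures on a unipotent $p$-adic group with those having a non-empty domain of semistable attraction. She also proved that a \emph{normal} semistable measure on a $p$-adic Lie group (one that commutes with its reflection) has a unique semistable embedding.

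In this paper $G$ is a unipotent $p$-adic group or a finite-dimensional space over a non-Archimedean local field. Let $X_1,X_2,\ldots$ be independent random elements of $G$ with an arbitrary common distribution $F$. We consider
\begin{equation}\label{S}
S_n=a_n\,\tau_n(X_1\cdots X_{k(n)}),
\end{equation}
where the elements $a_n\in G$ and the automorphisms $\tau_n$ are arbitrary, and $k(n)$ is an increasing sequence of natural numbers with
\begin{equation}\label{b}
b=\inf_n\rho_n>0 .
\end{equation}
Neither $\rho_n$ nor $\tau_{n+1}\tau_n^{-1}$ has to converge, and the factors need not be infinitesimal.

We show that the full limits of (\ref{S}) are exactly the full translates of semistable distributions (Theorem 1). Fullness is the usual replacement for non-degeneracy in higher dimensions. Next we prove uniqueness of the semistable embedding on every $p$-adic Lie group, without normality (Theorem 2). It follows that when $\tau_n\to0$, the sequence (\ref{S}) has a full limit only if $a_n$ and the measures $k(n)\tau_nF$ converge (Theorem 3). So, although the limit may have many L\'evy measures, the approximating products always select the same one.

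In the commutative case with convergent ratios these results overlap with the papers cited above. To our knowledge, the classification under (\ref{b}) alone, and Theorems 2 and 3 for non-normal measures, are new. Section 5 shows that the hypotheses cannot be dropped. We do not classify non-full limits, and the criterion for attraction covers only limits without an idempotent factor.

\section{Preliminaries}

Let $K$ be a non-Archimedean local field and $\g$ a finite-dimensional nilpotent Lie algebra over $K$. We assume that $K=Q_p$ or that $\g$ is commutative. The group $G$ is the set $\g$ with the Campbell--Hausdorff product; its unit is $0$, and its Haar measure is that of $\g$. Endomorphisms and automorphisms are those of the $K$-algebra $\g$, and boundedness refers to the operator norm. A bar denotes the image in $\bar G=\g/[\g,\g]$.

The letters $U,V,W$ stand for compact open subgroups. They form a base at $0$, and every compact set lies in one of them. A \emph{$U$-set} is a set $M$ with $UMU=M$ and $M\cap U=\emptyset$.

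We write $\mu^k$ for convolution powers, $\tilde\mu$ for the image of $\mu$ under inversion, and $\omega_H$ for the Haar probability measure of a compact group $H$. A distribution $\mu$ is \emph{full} if $\bar\mu$ is not carried by an affine hyperplane. In that case $\tilde\mu*\mu$ and the translates of $\mu$ are full too. A continuous convolution semigroup $(\mu_t)_{t\ge0}$, and its member $\mu_1$, are called \emph{semistable} if
$$\gamma\mu_t=\mu_{\beta t},\qquad t\ge0,$$
for some automorphism $\gamma$ and some $\beta\in(0,1)$. Here $\mu_0=\omega_H$ may be non-trivial.

A \emph{L\'evy measure} is a Borel measure on $G\setminus\{0\}$ that is finite outside every $U$; atoms at $0$ are always discarded. Convergence of L\'evy measures means weak convergence on each complement $U^c$, or equivalently convergence on all $U$-sets for all $U$. A family is relatively compact if $\sup\Psi(U^c)<\infty$ for all $U$ and $\inf_W\sup\Psi(W^c)=0$.

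The first lemma is standard (cf.\ [HS]). We recall the proof because we shall reuse it.

\begin{lem}
There is a continuous map $\Psi\mapsto\e(\Psi)$ from L\'evy measures to distributions such that $\nu_n^{k_n}\to\e(\Psi)$ whenever $k_n\to\infty$ and $k_n\nu_n\to\Psi$. If $s=\Psi(U^c)$ and $M$ is a $U$-set, then
\begin{equation}\label{one}
\e(\Psi)(U)\ge e^{-s},\qquad e^{-s}\Psi(M)\le\e(\Psi)(M)\le\Psi(M)+s^2 .
\end{equation}
\end{lem}

{\it Proof.} Choose $W$ with $k_n\nu_n(W^c)<\eta$ for all $n$. Replacing by $0$ each factor outside $W$ changes the product with probability at most $\eta$. The group $W$ has arbitrarily small open normal subgroups $V$. On the finite group $W/V$ a modified factor has distribution $\delta_0+B_n/k_n$, where $B_n$ tends to the image $B$ of $\Psi|_{W\setminus V}-\Psi(W\setminus V)\delta_0$. Its $k_n$-th power tends to $\exp B$. Hence $\nu_n^{k_n}$ converges, and the limit depends only on $\Psi$, and continuously so.

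The number of factors outside $U$ is asymptotically Poisson with mean $s$. If there are none, the product lies in $U$. If there is exactly one, the product lies in $M$ if and only if that factor does. This gives (\ref{one}). $\Box$

\medskip
The map $\e$ commutes with homomorphisms, and $\e(t\Psi)$ is a continuous convolution semigroup. By (\ref{one}), $t^{-1}\e(t\Psi)\to\Psi$ as $t\to0$. So this semigroup is semistable exactly when $\gamma\Psi=\beta\Psi$, and we then call $\Psi$ semistable. The support of $\e(\Psi)$ contains $0$ and $\supp\Psi$, and lies in the closed subgroup generated by $\supp\Psi$. Thus $\e(\Psi)$ is full exactly when $\supp\bar\Psi$ spans $\bar G$. For commutative $G$ the characteristic function of $\e(\Psi)$ is $\exp\int(\chi(\langle t,x\rangle)-1)\Psi(dx)$, where $\chi$ is a fixed non-trivial character of $K$.

\begin{lem}
Let $\delta\le1/4$. If $\nu(U^c)\le1/2$ and $\nu^k(xU)\ge1-\delta$, then $x\in U$ and $k\nu(U^c)\le2\delta$. If $\e(\Psi)(xU)\ge1-\delta$, then $x\in U$ and $\Psi(U^c)\le2\delta$.
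\end{lem}

{\it Proof.} Put $\varepsilon=\nu(U^c)$ and $b_j=\nu^j(U)$. For $j\le k$ we have $\nu^k=\nu^{k-j}*\nu^j$, so some left coset of $U$ has $\nu^j$-measure at least $1-\delta$. If $b_j\ge1-\delta$, then $b_{j+1}\ge(1-\varepsilon)b_j>\delta$. By induction the coset in question is always $U$, and so $x\in U$.

Also $b_{j+1}\le(1-\varepsilon)b_j+\varepsilon(1-b_j)$. Therefore
$$1-2\delta\le2b_k-1\le(1-2\varepsilon)^k\le e^{-2k\varepsilon},$$
which gives $k\varepsilon\le2\delta$. For the second assertion take $\nu=\e(\Psi/k)$ and let $k\to\infty$. $\Box$

\begin{lem}
Let $H,H_j$ be compact subgroups, let $r_j\to0$, and suppose that
$$\e(\Psi_j)*\omega_{H_j}=\delta_{x_j}*\e(r_j\Psi)*\omega_H .$$
If $U\supset H$, then $H_j\subset U$ for large $j$, and $r_j^{-1}\Psi_j(M)\to\Psi(M)$ for every $U$-set $M$.
\end{lem}

{\it Proof.} Put $s_j=r_j\Psi(U^c)$ and let $s_j\le1/4$. The right side gives $x_jU$ mass at least $1-s_j$. The left side is right invariant under $H_j$, so $x_jUh$ meets $x_jU$ for each $h\in H_j$. Thus $H_j\subset U$ and $\e(\Psi_j)(x_jU)\ge1-s_j$. By Lemma 2, $x_j\in U$ and $\Psi_j(U^c)\le2s_j$. It follows that $\e(\Psi_j)(M)=\e(r_j\Psi)(M)$, and (\ref{one}) yields $|\Psi_j(M)-r_j\Psi(M)|\le5s_j^2$. $\Box$

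\medskip
We also need a familiar form of the convergence of types theorem (cf.\ [HS]).

\begin{lem}
Let $\lambda_n\to\lambda$ with $\lambda$ full, and let $\theta_n$ be endomorphisms. If $\{\theta_n\lambda_n\}$ is tight, then $\{\theta_n\}$ is bounded. If $\theta_n\lambda_n\to\delta_0$, then $\theta_n\to0$.
\end{lem}

{\it Proof.} Choose $x_1,\ldots,x_d\in\supp\lambda$ whose images span $\bar G$. They generate $\g$, so certain Lie monomials $w_i(x)$ in them form a basis. For $y_j$ in small neighbourhoods $O_j$ of $x_j$, the $w_i(y)$ form a basis with a uniformly bounded dual basis. There is $c>0$ with $\lambda_n(O_j)>c$ for all $j$ and large $n$. If a ball $B$ has $\theta_n\lambda_n(B)>1-c$, we can choose $y_j\in O_j$ with $\theta_ny_j\in B$. Since $\theta_nw_i(y)=w_i(\theta_ny)$, we get $\|\theta_n\|\le\mbox{const}\cdot\max_i\sup_{B^d}\|w_i\|$. Both assertions follow. $\Box$

\section{Limits of Normalized Products}

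In this section (\ref{b}) holds and the distributions of $S_n$ converge to a full distribution $\mu$. Put
$$\nu_n=\tau_nF,\quad\lambda_n=\nu_n^{k(n)},\quad\Phi_n=k(n)\nu_n,\quad\theta_{m,n}=\tau_m\tau_n^{-1},$$
so that $\theta_{m,n}\lambda_n=\nu_m^{k(n)}$. Let $g$ be the characteristic function of $\bar\mu$.

\begin{prop}
The sequences $a_n$ and $\tau_n$ are bounded, and $\inf_W\sup_n\Phi_n(W^c)=0$. For each $c$, the maps $\theta_{m,n}$ with $k(n)\le ck(m)$ form a bounded set.
\end{prop}

{\it Proof.} Given $\delta\le1/4$, choose $W$ with $\mathbf P(S_n\in W)\ge1-\delta$ for all $n$. For $m\ge n$ the measure $\nu_m^{k(n)}$ is a right factor of $\lambda_m$, so it gives mass at least $1-\delta$ to a left coset of $W$. Hence $\theta_{m,n}(\tilde\lambda_n*\lambda_n)(W)\ge(1-\delta)^2$. Since $\tilde\lambda_n*\lambda_n\to\tilde\mu*\mu$, Lemma 4 shows that the $\theta_{m,n}$ with $m\ge n\ge n_0$ are bounded for some $n_0$. So $\tau_m=\theta_{m,n_0}\tau_{n_0}$ is bounded.

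We may now enlarge $W$ so that $\nu_n(W^c)\le1/2$ for all $n$. Lemma 2 gives $a_n\in W$ and $\Phi_n(W^c)\le2\delta$. In particular $\{\lambda_n\}$ is tight, and its limit points are translates of $\mu$. Finally, $\theta_{m,n}\lambda_n(W^c)\le2c\delta$ if $k(n)\le ck(m)$, and Lemma 4 applies again. $\Box$

\begin{prop}
The ideal $\n=\{x:\tau_nx\to0\}$ has a complementary subalgebra $\m$. The projections $P_n$ onto $\tau_n\m$ along $\tau_n\n$ are bounded, and
\begin{equation}\label{contr}
\theta_{m,n}(1-P_n)\to0\quad\mbox{as }\ n\to\infty,\ \ k(n)/k(m)\to0 .
\end{equation}
If $g$ has no zeros, then $\tau_n\to0$.
\end{prop}

{\it Proof.} If $\tau_nx\to0$ along a subsequence, then $\tau_mx=\theta_{m,n}\tau_nx\to0$. So every limit point of $\{\tau_n\}$ has kernel $\n$. Fix one, $\theta=\lim\tau_{n_i}$. The endomorphisms $\varepsilon_n=\theta\tau_n^{-1}=\lim_i\theta_{n_i,n}$ are bounded, and we may assume that $\varepsilon_{n_i}\to\varepsilon$. From $\varepsilon_n\tau_n=\theta$ we get $\varepsilon\theta=\theta$, so $\varepsilon$ is a projection onto $\theta\g$.

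For a large $i$ the map $\varepsilon_{n_i}$ is bijective on $\theta\g$. Then $\m=\tau_{n_i}^{-1}\theta\g$ is a subalgebra complementary to $\n$. All limit points of $\{\tau_n\}$ are injective on $\m$, so $\|\tau_nx\|\asymp\|x\|$ on $\m$, uniformly in $n$. The maps $P_n=\tau_n(\theta|_\m)^{-1}\varepsilon_n$ are bounded. Put $l=\dim\m/[\m,\m]$. The projections $\bar\varepsilon$ and $\bar P_n$ have rank $l$, and so do the limit points of $\{\bar P_n\}$.

Suppose that $m\ge n\to\infty$, $\theta_{m,n}\to\xi$ and $k(n)/k(m)\to\rho$. Comparing the moduli of the characteristic functions of $\bar\theta_{m,n}\bar\lambda_n$ and $\bar\lambda_m$, as in [K, Proposition 1], we get
\begin{equation}\label{mod}
|g(\bar\xi^*t)|=|g(t)|^\rho\qquad\mbox{if }\rho>0\mbox{ or }g(t)\ne0 .
\end{equation}

Let $D$ be the semigroup of linear maps $\gamma$ of $\bar G$ such that $|g\circ\gamma^*|=|g|^\rho$ for some $\rho\in(0,1]$. The measures $\gamma(\tilde{\bar\mu}*\bar\mu)$, $\gamma\in D$, have characteristic functions at least $|g|^2$. They are therefore tight, and $D$ is bounded by Lemma 4. Replace a coordinate maximum norm on $\bar G$ by the ultrametric norm $\sup_{\gamma\in D}\|\gamma v\|$. Then $\|\gamma\|\le1$ on $D$.

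By (\ref{b}) and (\ref{mod}), the distance from $\bar\theta_{n+1,n}$ to $D$ is less than $1/2$ for large $n$. The ultrametric inequality extends this to the products $\bar\theta_{m,n}$, $m\ge n$. Hence $\|\gamma-\bar\varepsilon\|<1$ for some $\gamma\in D$, and the characteristic polynomials of $\gamma$ and $\bar\varepsilon$ agree over the residue field. Consequently $\gamma^{*j}\to0$ on a subspace $T$ of codimension $l$ in the dual of $\bar G$. For $t\in T$ we have $|g(t)|^{\rho^j}=|g(\gamma^{*j}t)|\to1$, so $g$ has no zeros on $T$.

Now let $n\to\infty$, $k(n)/k(m)\to0$, $\theta_{m,n}\to\xi$, $P_n\to P'$ and $P_m\to P''$. By (\ref{mod}), $|g|=1$ on the subspace $\bar\xi^*T$. Fullness forces $\bar\xi^*T=0$, so $\bar\xi$ has rank at most $l$. On the other hand, $\xi P'=P''\xi$, and $\xi$ maps $P'\g$ isomorphically onto $P''\g$. So $\bar\xi\bar P'$ has rank $l$, and $\bar\xi(1-\bar P')=0$. This means that
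\begin{equation}\label{br}
\xi(\ker P')\subset\ker P''\cap[\g,\g]=[\g,\ker P''].
\end{equation}
By (\ref{b}) we can split $[n,m]$ into $c$ intervals, on each of which the ratio of the end values of $k$ tends to $0$. Take for $c$ the nilpotency class of $\g$. Applying (\ref{br}) $c$ times along a subsequence, we get $\xi(\ker P')=0$. This proves (\ref{contr}).

If $g$ has no zeros, (\ref{mod}) gives $\bar\xi=0$. Then $l=0$ and $\m=0$. $\Box$

\medskip
Write $X_j=Y_jZ_j$ with $Y_j\in\n$ and $Z_j\in\m$. We have $Z_j=(\theta|_\m)^{-1}\varepsilon_n\tau_nX_j$, and $\nu_n(W^c)\to0$ for a suitable $W$. So the support of $Z_1$ generates a compact group $C$. Fix $z$ in this support, and let $H_0$ be the smallest closed normal subgroup of $C$ such that $Z_1\in zH_0$ almost surely. Let $F'$ be the distribution of $cY_1c^{-1}$, where $c$ is uniform on $C$ and independent of $Y_1$. Put $\Psi_n=k(n)\tau_nF'$. If $\tau_n\to0$, then $C=\{0\}$ and $\Psi_n=\Phi_n$.

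\begin{prop}
The sequence $\Psi_n$ is relatively compact. Suppose that $\Psi_n\to\Psi$ and $\tau_n\to\theta$ along a subsequence, and put $H=\theta H_0$. Then $\Psi$ is invariant under conjugation by $H$, $\Psi(H)=0$, and $\e(\Psi)*\omega_H$ is a left translate of $\mu$.
\end{prop}

{\it Proof.} We use only groups $W$ that contain all the $\tau_nC$. For them $\Psi_n(W^c)=\Phi_n(W^c)$, which is uniformly small when $W$ is large. Fix $W$ with $\Psi_n(W^c)\le1$, and any $V$. By (\ref{contr}) there is $c>1$ such that $\theta_{m,n}(W\cap\ker P_n)\subset V$ if $n$ is large and $k(m)\ge ck(n)$. For large $m$ take the largest such $n$. Since $\Psi_n$ is carried by $\ker P_n$ and
\begin{equation}\label{scale}
\theta_{m,n}\Psi_n=\frac{k(n)}{k(m)}\Psi_m ,
\end{equation}
we get $\Psi_m(V^c)\le c/b$. This proves relative compactness.

The limit $\Psi$ is invariant under conjugation by $\theta C$. If $P'$ is a limit point of $P_n$ along the subsequence, then $\Psi$ is carried by $\ker P'$, while $H\subset P'\g$. So $\Psi(H)=0$.

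As in Lemma 1, replace $Y_j$ by $0$ when $\tau_nY_j\notin W$, and pass to a finite quotient $W/V$. There $\tau_n=\theta$ on $C$ for large $n$. With $k=k(n)$, the distribution of a factor is $\nu+B_n/k$, where $\nu$ is the distribution of $\theta Z_1$ and $\|B_n\|\le2\Psi_n(V^c)$ is bounded. Put $u=\delta_{\theta z}$ and $\omega=\omega_H$. These commute, and $\nu^i-u^i\omega\to0$ by the ergodic theorem for finite Markov chains. Since $Z_1\in zH_0$, we have $B_n\omega=A_nu\omega$, where $\delta_0+A_n/k$ is the distribution of the modified $\tau_nY_1$.

Expand $(\nu+B_n/k)^k$ in powers of $B_n$. The term of degree $r$ has norm at most $\|B_n\|^r/r!$. For fixed $r$ we may replace each power $\nu^i$ in it by $u^i\omega$, with total error $o(1)$. The term becomes
$$k^{-r}\sum_{0\le j_1<\cdots<j_r<k}A_n(j_1)\cdots A_n(j_r)\,\omega u^k,\qquad A_n(j)=u^j\omega A_n\omega u^{-j}.$$
The function $A_n(j)$ is periodic in $j$. Since $z$ generates $C/H_0$ topologically, its mean is $A_n'\omega$, where $A_n'$ is the average of $A_n$ over conjugation by $\theta C$. Hence $(\nu+B_n/k)^k=\exp(A_n')\,\omega u^k+o(1)$.

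But $A_n'$ is the image of $\Psi_n|_{W\setminus V}-\Psi_n(W\setminus V)\delta_0$. So every limit point of $\lambda_n$ along the subsequence equals $\e(\Psi)*\omega_H*\delta_y$ with $y\in\theta C$. The measure $\delta_y$ commutes with the other two factors, and the result follows. $\Box$

\section{Distributions of Stable Type}

\begin{teo}
(i) Every translate $\delta_a*\mu_1$ of a semistable distribution is the weak limit of a sequence (\ref{S}) satisfying (\ref{b}).

(ii) Every full weak limit $\mu$ of a sequence (\ref{S}) satisfying (\ref{b}) is such a translate. More precisely, for each pair $(\Psi,H)$ in Proposition 3 the semigroup $\mu_t=\e(t\Psi)*\omega_H$ is semistable, and $\mu=\delta_a*\mu_1$ for some $a\in G$.
\end{teo}

{\it Proof.} (i) As in [K], take $F=\mu_1$, $a_n=a$, $\tau_n=\gamma^n$ and $k(n)=[\beta^{-n}]$ for large $n$. Then $S_n$ has the distribution $\delta_a*\mu_{\beta^nk(n)}$.

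(ii) Let $\mathcal L$ be the set of pairs in Proposition 3. For $(\Psi,H)\in\mathcal L$ and $j\ge1$ there are $(\Psi^j,H^j)\in\mathcal L$, an automorphism $\theta_j$ and $r_j\in[b/j,1/j]$ with
\begin{equation}\label{chain}
\theta_j\Psi^j=r_j\Psi,\qquad\theta_jH^j=H .
\end{equation}
Indeed, let $m$ run through the subsequence defining $(\Psi,H)$, and let $n$ be the largest index with $k(n)\le k(m)/j$. Both $\theta_{m,n}$ and its inverse are bounded by Proposition 1. So we can pass to the limit in (\ref{scale}) along a further subsequence.

Take a second pair $(\Psi',H')\in\mathcal L$, with corresponding data $\Psi'^j,H'^j,\theta_j',r_j'$ and semigroup $\mu_t'$. By Proposition 3, $\e(\Psi'^j)*\omega_{H'^j}$ is a left translate of $\e(\Psi^j)*\omega_{H^j}$. Apply $\theta_j$ to both measures, and put $\sigma_j=\theta_j\theta_j'^{-1}$ and $c_j=r_j'/r_j\in[b,1/b]$. Lemma 3 shows that, for every $U\supset H$ and every $U$-set $M$,
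\begin{equation}\label{cmp}
\sigma_jH'\subset U\ \mbox{ for large }j,\qquad c_j\,\sigma_j\Psi'(M)\to\Psi(M).
\end{equation}
Taking $U$ large and $M=U^c$, we see that $\{\sigma_j\mu_1'\}$ is tight. By Lemma 4 the $\sigma_j$ are bounded. Exchanging the two pairs shows that the $\sigma_j^{-1}$ are bounded too.

Let $(\sigma,c)$ be a limit point of $(\sigma_j,c_j)$. Then $\sigma$ is an automorphism, and (\ref{cmp}) and its symmetric counterpart give $\sigma H'=H$. The measures $\Psi*\omega_H$ and $c\,\sigma\Psi'*\omega_H$ are $H$-bi-invariant. By (\ref{cmp}) they agree on $U$-sets for all $U\supset H$, so they coincide on $G\setminus H$. This restriction determines the semigroup, because $\Psi(H)=0$ and hence
$$\e(t\Psi)*\omega_H=\lim_{U\downarrow H}\ \omega_H*\exp t\bigl(\Psi|_{U^c}*\omega_H-\Psi(U^c)\,\omega_H\bigr).$$
We conclude that $\sigma\mu'_{ct}=\mu_t$ for all $t$.

Finally, choose $(\Psi',H')=(\Psi^i,H^i)$ with $i>1/b$. By (\ref{chain}), $\theta_i\mu_t'=\mu_{r_it}$. Thus $\theta_i\sigma^{-1}\mu_t=\mu_{cr_it}$, where $cr_i\le1/(bi)<1$. $\Box$

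\medskip
To prove uniqueness we first need a density. We obtain it by the method of Nash [N].

\begin{lem}
Let $K=Q_p$, let $\Phi$ be semistable, and let $\e(\Phi)$ be full. Then $\supp\Phi$ generates a dense subgroup of $G$, and $\e(\Phi)$ has a density in $L_2(G)$.
\end{lem}

{\it Proof.} Let $\gamma\Phi=\beta\Phi$. Since $\gamma^n\e(\Phi)=\e(\beta^n\Phi)\to\delta_0$, Lemma 4 gives $\gamma^n\to0$. So $\Delta=|\det\gamma|_p^{-1}>1$. The closed subgroup generated by $\supp\Phi$ is a Lie subgroup. Its Lie algebra contains $\supp\Phi$, so it is open. It is also $\gamma$-invariant, and therefore equals $G$.

Fix $U$, normalize the Haar measure by $|U|=1$, and put $U_m=\gamma^mU$. Let $\ell\ge0$ be a continuous function on $G$ with $\ell(xy)\le\ell(x)+\ell(y)$ and $\ell(x^{-1})=\ell(x)$. We claim that
\begin{equation}\label{len}
\sup_U\ell\le c\Bigl(\int\ell^2\,d\Phi\Bigr)^{1/2}+\sup_{U_1}\ell ,
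\end{equation}
with $c$ independent of $\ell$. Finitely many left cosets of $U_1$ cover $U$. Each of them contains a product $O_1^{\pm1}\cdots O_s^{\pm1}$ of open sets with $0<\Phi(O_i)<\infty$. Each $O_i$ contains a point where $\ell^2\le\Phi(O_i)^{-1}\int\ell^2d\Phi$. The claim follows by subadditivity.

For $f\in L_2$ put $\mathcal E(f)=\int\|\delta_x*f-f\|_2^2\,\Phi(dx)$ and $d_m=\sup_{x\in U_m}\|\delta_x*f-f\|_2$. Applied to $\ell(x)=\|\delta_{\gamma^mx}*f-f\|_2$, inequality (\ref{len}) gives $d_m\le c(\beta^m\mathcal E(f))^{1/2}+d_{m+1}$. As $d_m\to0$, summation yields $d_m^2\le c_1\beta^m\mathcal E(f)$. Hence
\begin{equation}\label{nash}
\|f\|_2^2=\|f-\omega_{U_m}*f\|_2^2+\|\omega_{U_m}*f\|_2^2\le c_1\beta^m\mathcal E(f)+\Delta^m\|f\|_1^2 .
\end{equation}

Let $f\in L_2$ be a probability density, $f_t=\e(t\Phi)*f$ and $v(t)=\|f_t\|_2^2$. Then $v(s)-v(t)\ge\int_s^t\mathcal E(f_w)\,dw$ for $s<t$. Indeed, for finite L\'evy measures differentiation gives equality, and the general case follows by truncating $\Phi$ and using Fatou's lemma.

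By (\ref{nash}), the non-increasing continuous function $v$ spends time at most $2c_1\Delta\beta^m$ in the interval $[2\Delta^m,2\Delta^{m+1}]$. These times are summable over $m\ge0$, so $v(1)$ is bounded independently of $f$. Letting $f(x)\,dx\to\delta_0$ completes the proof. $\Box$

\begin{teo}
(i) Let $\Phi,\Phi'$ be semistable L\'evy measures on $G$, possibly for different automorphisms and constants. If $\e(\Phi)$ is full and $\e(\Phi')=\delta_a*\e(\Phi)$, then $\Phi'=\Phi$ and $a=0$.

(ii) On any $p$-adic Lie group, two semistable semigroups that agree at $t=1$ coincide.
\end{teo}

{\it Proof.} (i) Let $\gamma\Phi=\beta\Phi$, $\gamma'\Phi'=\beta'\Phi'$ and $\mu=\e(\Phi)$. By Lemma 4 the powers of $\gamma$ and of $\gamma'$ tend to $0$. The absolute value of $K$ is discrete, so after passing to powers we may assume that $|\det\gamma|=|\det\gamma'|=\Delta^{-1}<1$. The main step is to prove that
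\begin{equation}\label{key}
\beta=\beta',\quad\mbox{and}\quad\kappa_n=\gamma^n\gamma'^{-n}\ \ (n\in\mathbf Z)\ \mbox{ is bounded.}
\end{equation}

Suppose first that $G$ is commutative. The semigroup $\e(t(\Phi+\tilde\Phi))$ has characteristic functions $|\widehat\mu|^{2t}$. Hence $\Theta=\Phi+\tilde\Phi$ equals $\Phi'+\tilde\Phi'$, and $\kappa_1\Theta=(\beta/\beta')\Theta$. If $\beta\ne\beta'$, Lemma 4 would make the powers of $\kappa_1$ or of $\kappa_1^{-1}$ tend to $0$, although $|\det\kappa_1|=1$. So $\beta=\beta'$, every $\kappa_n$ preserves $\e(\Theta)$, and Lemma 4 gives (\ref{key}).

For non-commutative $G$ we use induction on the nilpotency class. Applying (i) to the quotient by the last non-zero term of the lower central series, we see that $a$ is central. For $r>0$ let $\mathcal N_r$ be the closure of
$$\{f\in L_2(G):\ \limsup_k\|\mu^k*f\|_2^{1/k}<e^{-r}\},$$
and let $Q_r$ be the orthogonal projection onto $\mathcal N_r^\perp$. (These subspaces are modelled on those of Haagerup and Schultz [HaS].) Since $a$ is central, $\e(\Phi')$ defines the same subspaces.

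The group $G$ is unimodular and of type I [M]. So the Plancherel theorem [D, 18.8] identifies $L_2(G)$ with the square integrable fields of Hilbert--Schmidt operators $\widehat f(\pi)$ over the unitary dual, and $\widehat{\mu*f}(\pi)=\pi(\mu)\widehat f(\pi)$. By Lemma 5, $\mu$ has a density $h\in L_2$, so $\int\|\pi(\mu)\|_{HS}^2\,d\pi<\infty$.

Let $Q_r(\pi)$ be the orthogonal projection whose kernel is the spectral subspace of the compact operator $\pi(\mu)$ for $\{|\zeta|<e^{-r}\}$. This is a measurable field. Its rank is the number of eigenvalues with $|\zeta|\ge e^{-r}$, which is at most $e^{2r}\|\pi(\mu)\|^2_{HS}$. So it is the transform of a function $q_r\in L_2$, and $\|q_r\|_2$ is non-decreasing in $r$.

We check that $Q_rf=q_r*f$ for $f\in L_1\cap L_2$. If $f$ lies in the set defining $\mathcal N_r$, then $\sum_ks^{-2k}\|\mu^k*f\|_2^2<\infty$ for some $s<e^{-r}$. Hence $Q_r(\pi)\widehat f(\pi)=0$ almost everywhere. Conversely, suppose that $Q_r(\pi)\widehat f(\pi)=0$ almost everywhere. The sets
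$$\Omega_j=\{\pi:\ \|\pi(\mu)^k(1-Q_r(\pi))\|\le j\,e^{-(r+1/j)k}\ \mbox{ for all }k\}$$
increase to a set of full measure. Restricting $\widehat f$ to them shows that $f\in\mathcal N_r$.

Not all the $q_r$ vanish. Otherwise almost every $\pi(\mu)$ is quasinilpotent, and Lidskii's theorem gives $h^{*k}(0)=\int\operatorname{tr}\pi(\mu)^k\,d\pi=0$ for $k\ge2$. But $h*h$ is continuous, and positive on a neighbourhood $O$ of some point $x$. For $j=p^i$ with $i$ large we have $x^{1-j}\in O$. Then $0\in O^j$ and $h^{*2j}(0)>0$, a contradiction.

Let automorphisms act on functions as on densities. The norm $\|\e(t\Phi)*f\|_2$ is monotone in $t$, so the subspace $\mathcal N_r$ formed from $\gamma\mu=\e(\beta\Phi)$ is the subspace $\mathcal N_{r/\beta}$ formed from $\mu$. The same argument applies to $\Phi'$. Therefore
\begin{equation}\label{q}
\gamma q_r=q_{r/\beta},\qquad\gamma'q_r=q_{r/\beta'} .
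\end{equation}
In particular $\|q_{r/\beta}\|_2^2=\Delta\|q_r\|_2^2=\|q_{r/\beta'}\|_2^2$. By monotonicity, $q_r\ne0$ for all $r$, and $\beta=\beta'$. Each $\kappa_n$ now fixes $q_1$ and preserves the Haar measure. So it preserves the full distribution $\|q_1\|_2^{-2}|q_1(x)|^2dx$, and Lemma 4 gives (\ref{key}).

We finish both cases together. The linear map $\Lambda(\kappa)=\gamma\kappa\gamma'^{-1}$ sends $\kappa_n$ to $\kappa_{n+1}$. By (\ref{key}), it generates a relatively compact group on the span of the $\kappa_n$. Hence $\kappa_{n_i}=\Lambda^{n_i}(1)\to1$ for some sequence $n_i\to+\infty$. On the other hand, $\e(\gamma^n\Phi')=\delta_{\gamma^na}*\e(\beta^n\Phi)$, so Lemma 3 gives
$$\kappa_n\Phi'=\beta^{-n}\gamma^n\Phi'\to\Phi\qquad(n\to+\infty).$$
Thus $\Phi'=\Phi$, and $\delta_a*\mu=\mu$.

In the commutative case $a=0$, because $\widehat\mu$ has no zeros. In the other case $f-\delta_a*f\in\mathcal N_r$ for all $f$ and $r$, so $q_r$ is invariant under translation by $a$. By (\ref{q}), $q_1$ is invariant under all the $\gamma^{-n}a$. If $a\ne0$ these tend to infinity, which is impossible for a non-zero function in $L_2$.

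(ii) Let $\gamma\mu_t=\mu_{\beta t}$ and $\mu_0=\omega_H$. We use the following structure theorem ([W], [DS]; see also [HS, Chapter III]). The set $C(\gamma)$ of points contracted by $\gamma$ to the unit is a closed unipotent subgroup, and every $\mu_t$ is carried by the semidirect product $C(\gamma)\rtimes H$.

Since $\mu_t$ is $H$-bi-invariant, $\mu_t=\lambda_t*\omega_H$, where $(\lambda_t)$ is a semistable semigroup on $C(\gamma)$, invariant under conjugation by $H$, with $\lambda_0=\delta_0$. By Lemma 2 the sequence $k\lambda_{1/k}$ is relatively compact. By Lemma 1, $\lambda_t=\e(t\Phi)$ for any of its limit points $\Phi$.

Let $N$ be the subalgebra generated by $\supp\Phi$. Then $\lambda_1$ is full on $N$. By Lemma 5, the closed subgroup generated by $\supp\mu_1$ is $N\rtimes H$. As $H$ is profinite, $N$ is the largest divisible subgroup of this group. By (i), $H$ is the set of its elements $x$ with $\delta_x*\mu_1=\mu_1$. So $\mu_1$ determines $N$, $H$ and $\lambda_1$, and by (i) it determines $\Phi$. $\Box$

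\medskip
We can now describe the domains of attraction.

\begin{teo}
Assume (\ref{b}).

(i) If $\tau_n\to0$, every full limit of (\ref{S}) has the form $\delta_a*\e(\Phi)$ with $\Phi$ semistable. The pair $(a,\Phi)$ is unique.

(ii) The sequence (\ref{S}) converges in distribution to a full limit of this form if and only if
$$a_n\to a,\qquad k(n)\,\tau_nF\to\Phi .$$
In that case $\tau_n\to0$, and the distribution of $\tau_n(X_1\cdots X_{[k(n)t]})$ tends to $\e(t\Phi)$ for each $t>0$. Moreover, $\gamma\Phi=\beta\Phi$ for every limit point $(\gamma,\beta)$ of $(\tau_{n+1}\tau_n^{-1},\rho_n)$.
\end{teo}

{\it Proof.} If $\tau_n\to0$, then $H=\{0\}$ and $\Psi_n=\Phi_n$. So (i) follows from Theorems 1 and 2.

In (ii), sufficiency and the statement about $\e(t\Phi)$ follow from Lemma 1. Conversely, let the limit be $\delta_a*\e(\Phi)$. Then $g$ has no zeros, and $\tau_n\to0$ by Proposition 2. The sequence $(a_n,\Phi_n)$ is relatively compact by Propositions 1 and 3. For each limit point $(a',\Psi)$ we have $\delta_{a'}*\e(\Psi)=\delta_a*\e(\Phi)$, and $\Psi$ is semistable by Theorem 1. Theorem 2 gives $(a',\Psi)=(a,\Phi)$. The last assertion follows from (\ref{scale}) with $m=n+1$ and Proposition 1. $\Box$

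\begin{cor}
Let $G=Q_p$, $|B_n|_p\to\infty$ and $\inf\rho_n>0$. The sums
$$a_n+B_n^{-1}(X_1+\cdots+X_{k(n)})$$
converge in distribution if and only if $a_n$ and the L\'evy measures $M\mapsto k(n)F(B_nM)$ converge. The limiting L\'evy measure satisfies $\Phi(M)=\beta\Phi(\gamma_0M)$ for some $\beta\in(0,1)$ and some $\gamma_0$ with $0<|\gamma_0|_p<1$.
\end{cor}

{\it Proof.} A non-degenerate limit is full, so Theorem 3 applies. If the limit is $\delta_a$, Lemma 2 gives $a_n\to a$ and $\Phi_n\to0$. $\Box$

\section{Exceptional Cases}

{\it Example 1.} Condition (\ref{b}) cannot be weakened to $\limsup\rho_n>0$, even on $Q_p$. Let $\beta=p^{-\alpha}\in(0,1)$ be irrational, and let $\chi$ be the canonical character. Put $\Phi(dx)=|x|_p^{-1-\alpha}dx$. Write $T\Theta$ for $\beta^{-1}$ times the image of $\Theta$ under multiplication by $p$, so that $T\Phi=\Phi$.

Take $|t_0|_p=p^{N+2}$, and let $h$ equal $\pm1$ on the balls $|t\mp t_0|_p\le p^N$ and $0$ elsewhere. The signed measure $\Theta$ with density $4\pi p^N\operatorname{Im}\chi(t_0x)$ on $|x|_p\le p^{-N}$ satisfies $\int(\chi(tx)-1)\Theta(dx)=2\pi ih(t)$. Summing a geometric series gives $\sum_{j\ge0}|T^j\Theta|\le8\pi p^{-N\alpha}\Phi$. So for large $N$
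$$\Psi=\Phi+\sum_{j\ge0}T^j\Theta$$
is a L\'evy measure. Since $T\Psi=\Psi-\Theta$, we have $\e(T\Psi)=\e(\Psi)$.

Let $g$ be the characteristic function of $\e(\Psi)$. Suppose that $\e(\Psi)=\delta_a*\mu_1$ with $\mu_1$ semistable. As $g$ has no zeros, $\mu_1=\e(\Phi')$ with $\Phi'$ semistable. The exponent $\int(\chi(tx)-1)\Phi'(dx)$ agrees near $0$ with that of $\Psi$, which is real there. By scaling it is real everywhere, so $g(t)/|g(t)|=\chi(at)$ is a root of unity. But $g/|g|=\exp(2\pi i/\beta)$ at $t=t_0/p$, a contradiction.

Nevertheless $\e(\Psi)$ is a limit, by the classical construction of Khinchin. Let $\Psi^{(n)}$ be the restriction of $\Psi$ to $p^{-n}<|x|_p\le p^n$. Define $F$ as the sum, over all large $n$, of the images of $2^{-n^3}\Psi^{(n)}$ under multiplication by $p^{-n^2}$, with the remaining mass at $0$. Use alternately the pairs
$$(k,\tau)=(2^{n^3},p^{n^2})\quad\mbox{and}\quad(k,\tau)=([2^{n^3}/\beta],p^{n^2+1}).$$
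The measures $k\,\tau F$ tend to $\Psi$ and to $T\Psi$ respectively. Hence the sums converge to $\e(\Psi)$, while $\limsup\rho_n=\beta$.

\medskip
{\it Example 2.} Fullness cannot be dropped in dimension two. Let $X_1\in Q_p^2$ have the characteristic function $\exp(-|t_1|_p-|t_2|_p^2)$. Take $k(n)=p^{2n}$ and $\tau_n(x,y)=(p^{2n}x+p^ny,\,p^{2n}y)$. The limit has $g(t)=\exp(-|t_1|_p-|t_1|_p^2)$. No relation $|g\circ\gamma^*|=|g|^\beta$ with $0<\beta<1$ holds, so the limit is not a translate of a semistable distribution.

\medskip
{\it Example 3.} Theorems 2 and 3 do not extend to all totally disconnected groups with a contracting automorphism. On $\mathbf F_3((T))$ put $\Phi=c\sum_{j\in\mathbf Z}2^j\delta_{T^j}$, where $c=4\pi/\sqrt3$. Multiplication by $T$ sends $\Phi$ to $\Phi/2$. Under $\e(\Phi)$ the coefficients of the series are independent. The constant coefficient is symmetric, because $\exp(c(e^{2\pi i/3}-1))$ is real.

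Let $\sigma$ be the additive, non-linear automorphism that changes the sign of this coefficient. Then $\sigma\Phi\ne\Phi$ is semistable for $\sigma T\sigma$, and $\e(\sigma\Phi)=\e(\Phi)$. With $F=\e(\Phi)$, $a_n=0$, $k(n)=2^n$ and $\tau_n=\sigma^nT^n$, every $S_n$ has the distribution $\e(\Phi)$. Yet $k(n)\tau_nF$ has the two limit points $\Phi$ and $\sigma\Phi$.

\end{document}
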